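\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\gdim}{gdim}

\begin{document}
\title[Two crossing changes and identical knot homologies]{Two crossing changes and knots with identical Khovanov-Rozansky homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb proved that arbitrarily many distinct prime knots of bridge number greater than two can share their $sl(n)$ Khovanov-Rozansky homologies for all $n$. We give a short proof that treats the unreduced, reduced and equivariant theories together and yields an infinite family. It adapts an argument of Watson for Khovanov homology. From the theory it needs only invariance, the homology of the unlink, and the mapping cones that define the complex.
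\end{abstract}

\maketitle

\section{Introduction and results}

We study the effect on $sl(n)$ Khovanov-Rozansky homology of making two crossing changes of opposite sign. Under a simple hypothesis there is no effect, and this leads quickly to prime knots with identical homologies.

Fix $n\geq 2$. The letter $H$ will denote any one of three theories: the unreduced or the reduced homology of \cite{KR}, or the equivariant homology of \cite{KrasEq} with potential $x^{n+1}-ax$. (Changing the sign of $a$ makes no difference.) The ground ring $R$ is $\C$ in the first two cases, and is $\C[a]$ with $\deg a=2n$ in the third. Isomorphisms of homologies are $R$-linear and respect both gradings. Superscripts give the homological degree, and braces shift the quantum degree.

We begin with the knots. Write $T_k$ for the tangle of $|k|$ full twists in two oppositely oriented strands, whose crossings all have the sign of $k$. Stacking $T_k$ on $T_l$ gives $T_{k+l}$, up to Reidemeister II moves.

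\begin{definition}\label{def:knots}
Take six radial strands in an annulus in $S^2$, numbered clockwise by $\Z/6$, with the odd strands oriented outwards and the even strands inwards. Join their inner ends in the pairs $23,45,61$ and their outer ends in the pairs $12,34,56$. On strands $j$ and $j+1$ insert a box, called box $j$, containing $T_{k_j}$. The odd boxes lie inside the middle circle of the annulus and the even boxes lie outside it. For $p,q\in\Z$, let $K(p,q)$ be the knot obtained with
\[ (k_1,\dots,k_6)=(1,-1,p,1,-1,q). \]
\end{definition}

\noindent See Figure \ref{fig}. There is a single component because full twists do not permute the strands.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[dashed,gray] (0,0) circle (2.75);
\foreach \j in {1,...,6}{
  \draw[thick] ({120-60*\j}:0.9) -- ({120-60*\j}:4.6);
  \node at ({120-60*\j}:5.05) {\small $\j$};}
\foreach \j in {2,4,6}{
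  \draw[thick] ({120-60*\j}:0.9) arc ({120-60*\j}:{60-60*\j}:0.9);}
\foreach \j in {1,3,5}{
  \draw[thick,->] ({120-60*\j}:4.6) arc ({120-60*\j}:{90-60*\j}:4.6);
  \draw[thick] ({90-60*\j}:4.6) arc ({90-60*\j}:{60-60*\j}:4.6);}
\foreach \j/\tw/\rad in {1/1/1.3,2/-1/3.15,3/p/1.3,4/1/3.15,5/-1/1.3,6/q/3.15}{
  \filldraw[fill=white] ({127-60*\j}:\rad)
     arc ({127-60*\j}:{53-60*\j}:\rad) -- ({53-60*\j}:{\rad+1.1})
     arc ({53-60*\j}:{127-60*\j}:{\rad+1.1}) -- cycle;
  \node at ({90-60*\j}:{\rad+0.55}) {\footnotesize $T_{\tw}$};}
\begin{scope}[shift={(9,-2)}]
  \draw[thick] (0,0) to[out=90,in=-90] (1.6,2);
  \draw[white,line width=6pt] (1.6,0) to[out=90,in=-90] (0,2);
  \draw[thick] (1.6,0) to[out=90,in=-90] (0,2) to[out=90,in=-90] (1.6,4);
  \draw[white,line width=6pt] (1.6,2) to[out=90,in=-90] (0,4);
  \draw[thick] (1.6,2) to[out=90,in=-90] (0,4);
  \node[below] at (0,0) {$\ell$};  \node[below] at (1.6,0) {$r$};
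  \node[above] at (0,4) {$\ell'$}; \node[above] at (1.6,4) {$r'$};
\end{scope}
\end{tikzpicture}
\caption{On the left is $K(p,q)$, with the middle circle dashed. The twists in each box run radially. On the right is $T_1$, whose crossings are positive for both ways of orienting the strands oppositely.}
\label{fig}
\end{figure}

The rest of this section states the results and compares them with earlier work. The homological argument is in Section \ref{sec:alg}, and the knots are examined in Section \ref{sec:top}.

\subsection{A square of crossing changes}

Choose two crossings in an oriented knot diagram. Giving them signs in all possible ways produces four knots $K_{++}$, $K_{+-}$, $K_{-+}$ and $K_{--}$.

\begin{theorem}\label{thm:square}
Suppose that the oriented smoothing of either chosen crossing gives the two-component unlink, whichever sign the other crossing has. Then
\[ H(K_{+-})\cong H(K_{-+}). \]
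\end{theorem}

The plan of the proof is due to Watson \cite[Sections 3 and 5]{Wat}, who worked with Khovanov homology and its unoriented skein sequence. He handles positive and negative homological degrees through two different intermediate knots. He then settles degree zero using the Jones polynomial and the absence of torsion in the homology of the unlink. Greene and Watson \cite{GW} did the same for odd Khovanov homology.

For general $n$ the unoriented smoothing is not available. Our observation is that crossing changes serve just as well. The cones for a positive and a negative crossing have the same thick-edge term, so that term can be eliminated without being computed. The resulting comparison fails in three degrees, but the bad degrees on the two sides of the square overlap only in degree zero.

\subsection{Knots with identical homologies}

Lobb \cite[Theorem 1.10]{Lobb1} showed that for every $m$ there are $m$ distinct prime knots, of bridge number greater than $2$, whose $sl(n)$ homologies agree for all $n$ in each of the three theories. His statement follows by taking $p=1,\dots,m$ in our main result.

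\begin{theorem}\label{thm:main}
The knots $K(p,-p)$ with $p\geq1$ are pairwise distinct, are prime, and have bridge number greater than $2$. For every $n\geq2$ they all have isomorphic unreduced, isomorphic reduced, and isomorphic equivariant $sl(n)$ homologies.
\end{theorem}

The proof in \cite{Lobb1} combines a structure theorem for twisting with Kawauchi's imitation theory and hyperbolic Dehn surgery. Lobb soon gave a shorter proof \cite{Lobb2}, the simplest earlier one that we know, by showing that Kanenobu's knots \cite{Kan} form an infinite family of this kind. That proof determines the maps in a long exact sequence. To do so it uses Krasner's simplified complex of a full twist \cite{KrasTw}, Gornik's deformation \cite{Gor}, the description of that deformation by the invariant $s_n$ \cite{Lobb3}, and the vanishing of $s_n$ on slice knots. The unreduced and reduced cases are then deduced from the equivariant case.

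We use none of these results, and we never compute a map on homology. In particular the twisting theorems of \cite{Lobb1,Lobb2} are bypassed, and are not reproved here.

Our knots are again Kanenobu's, and the idea of separating them by their Alexander modules is his. We have redrawn them so that the module can be found in a few lines. Neither the identification with his diagrams nor any result of \cite{Kan} is needed below.

\section{Algebraic results}\label{sec:alg}

Here we prove Theorem \ref{thm:square}.

\subsection{What we use from the theory}

The following facts are part of the construction in \cite{KR} and \cite{KrasEq}.

\begin{itemize}
\item[(A)] An oriented link diagram $D$ has a bounded complex $C(D)$ of finitely generated graded $R$-modules, whose homology is a link invariant. In the reduced theory the diagram carries a marked point, and the link a marked component.

\item[(B)] The homology $W$ of the two-component unlink is a free $R$-module concentrated in homological degree $0$.

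\item[(C)] Let $D_+$, $D_-$ and $D_0$ be diagrams that agree except in a disc, where they show a positive crossing, a negative crossing and the oriented smoothing. Put $X=C(D_0)$, and let $Y$ be the complex of the diagram with a thick edge in that disc. Then $C(D_+)$ and $C(D_-)$ are the total complexes of chain maps
\[ X\{1-n\}\longrightarrow Y\{-n\} \qquad\text{and}\qquad Y\{n\}\longrightarrow X\{n-1\} \]
respectively. In both of them $X$ keeps its homological grading.
\end{itemize}

\noindent The reduced complex is the unreduced one with the variable at the marked point set to zero, so it inherits (C). The exact sequences of these cones were used by Rasmussen \cite[Section 3]{Ras} to study two-bridge knots. Our signs are those of \cite{Lobb1}. The opposite convention exchanges $+$ and $-$, which leaves Theorem \ref{thm:square} unchanged.

For a finitely generated graded $R$-module $M$, let $\gdim M$ be the Laurent series $\sum_j(\dim_\C M_j)v^j$. For a link or a complex, put $\chi=\sum_i(-1)^i\gdim H^i$. Since $R$ is $\C$ or $\C[a]$, a graded submodule of a finitely generated graded free module is again finitely generated and graded free. Such a free module is determined by its graded dimension, because
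\[ \gdim\Big(\bigoplus\nolimits_j R\{m_j\}\Big)=\Big(\sum\nolimits_j v^{m_j}\Big)\gdim R. \]

\subsection{One crossing change, and then two}

\begin{proposition}\label{prop:one}
Let $L_+$, $L_-$ and $L_0$ be the links represented by the diagrams in {\rm(C)}, and suppose that $L_0$ is the two-component unlink. Then:
\begin{enumerate}
\item $H^i(L_+)\cong H^{i-2}(L_-)\{-2n\}$ for $i\notin\{0,1,2\}$;
\item $H^0(L_+)\cong H^{-2}(L_-)\{-2n\}\oplus F$, with $F$ finitely generated and graded free;
\item $\chi(L_+)=v^{-2n}\chi(L_-)+(v^{1-n}-v^{-1-n})\gdim W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (C) there are exact sequences
\begin{gather*}
H^{i-1}(X)\{1-n\}\to H^{i-1}(Y)\{-n\}\to H^i(L_+)\to H^i(X)\{1-n\},\\
H^{i-2}(X)\{n-1\}\to H^{i-2}(L_-)\to H^{i-1}(Y)\{n\}\to H^{i-1}(X)\{n-1\}.
\end{gather*}
If $i\neq1,2$, then $H^{i-1}(X)=H^{i-2}(X)=0$ by (A) and (B). The second sequence then identifies $H^{i-1}(Y)\{n\}$ with $H^{i-2}(L_-)$, and the first becomes
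\[ 0\to H^{i-2}(L_-)\{-2n\}\to H^i(L_+)\to H^i(X)\{1-n\}. \]
For $i\neq0$ the last term vanishes, which gives (1). For $i=0$ the image $F$ of the last map is a graded submodule of $W\{1-n\}$. So $F$ is free and splits off, which gives (2). For (3), eliminate $\chi(Y)$ from
\[ \chi(L_+)=v^{1-n}\gdim W-v^{-n}\chi(Y),\qquad \chi(L_-)=v^{n-1}\gdim W-v^{n}\chi(Y). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
By hypothesis, Proposition \ref{prop:one} applies to each of the four crossing changes
\[ K_{--}\to K_{+-}\to K_{++},\qquad K_{--}\to K_{-+}\to K_{++}. \]
In degrees $i<0$ we compare through $K_{--}$, and in degrees $i>0$ through $K_{++}$. Part (1) gives
\begin{alignat*}{2}
H^i(K_{+-})&\cong H^{i-2}(K_{--})\{-2n\}\cong H^i(K_{-+}) &\qquad&(i<0),\\
H^i(K_{+-})&\cong H^{i+2}(K_{++})\{2n\}\cong H^i(K_{-+}) &&(i>0).
\end{alignat*}
In degree zero, put $M=H^{-2}(K_{--})\{-2n\}$. Part (2) gives
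\[ H^0(K_{+-})\cong M\oplus F,\qquad H^0(K_{-+})\cong M\oplus F', \]
with $F$ and $F'$ free. Part (3) expresses $\chi(K_{+-})$ and $\chi(K_{-+})$ by the same formula in $\chi(K_{--})$, so they are equal. All their other terms have been matched, and therefore $\gdim F=\gdim F'$. Hence $F\cong F'$.
\end{proof}

\section{Topological results}\label{sec:top}

We first check that Theorem \ref{thm:square} applies to our knots, then find their Alexander modules, and finally prove Theorem \ref{thm:main}.

\subsection{The homologies agree}

\begin{proposition}\label{prop:same}
For all $p,q\in\Z$ we have $H(K(p+1,q))\cong H(K(p,q+1))$.
\end{proposition}

\begin{proof}
Fill box $3$ with $T_p$ followed by $T_1$, and box $6$ with $T_q$ followed by $T_1$. Choose a crossing in each of these two copies of $T_1$. Changing a chosen crossing removes one full twist, so $K_{+-}=K(p+1,q)$ and $K_{-+}=K(p,q+1)$.

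Smooth the chosen crossing in box $3$. The remaining crossings of that box disappear by Reidemeister I moves, leaving an arc that joins strands $3$ and $4$ on each side of the box. The inner arcs $23$, $34$ and $45$ now form a single arc $25$, parallel to the arc $16$. The band between these two arcs runs from box $1$ to box $5$, whose twists $T_1$ and $T_{-1}$ therefore cancel.

Inside the middle circle there remain three parallel arcs $16$, $25$ and $34$. The band between the last two runs from box $2$ to box $4$, whose twists also cancel. The arc $16$ caps off box $6$, so Reidemeister I moves remove its twists, however many there are. What is left is a crossingless diagram of two circles, one on strands $3,4$ and the other on strands $1,2,5,6$.

If instead we smooth the chosen crossing in box $6$, the same argument applies with inside and outside exchanged and all labels increased by $3$. Thus the hypothesis of Theorem \ref{thm:square} holds.
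\end{proof}

\subsection{The Alexander modules differ}

Let $\Lambda=\Z[t^{\pm1}]$. Recall the presentation of the Alexander module $A(K)$ that Fox calculus produces from the Wirtinger presentation \cite[Chapter 11]{Lick}. There is one generator for each arc of a diagram, and one of the generators is set to zero. A crossing of sign $\epsilon$, with over-arc $y$, incoming under-arc $x$ and outgoing under-arc $z$, gives the relation
\[ z=t^{\epsilon}x+(1-t^{\epsilon})y. \]
Put $\delta=t^2-3t+1$.

\begin{proposition}\label{prop:alex}
The module $A(K(p,q))$ has generators $u,w$ and defining relations
\[ \delta w=0,\qquad \delta u=(p-q)w. \]
\end{proposition}

\begin{proof}
Label the arcs of $T_1$ as in Figure \ref{fig}. Let $e=1$ if the strand with ends on the left points upwards, and $e=-1$ otherwise. The two crossings give
\[ \ell'=t^e\ell+(1-t^e)r,\qquad r=t^er'+(1-t^e)\ell'. \]
Equivalently, $\ell'$ and $r'$ are obtained from $\ell$ and $r$ by adding $(1-t^e)(r-\ell)$ to each. The difference $r-\ell$ is preserved, and $T_{-1}$ acts by the inverse operation. So passing up through $T_k$ adds $k(1-t^e)(r-\ell)$ to both labels.

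In the diagram of $K(p,q)$ we read outwards as upwards. Then box $j$ has strand $j$ on its left, and $e=1$ exactly when $j$ is odd. Let $x_j$ be the generator on strand $j$ at the middle circle, and put $d_j=x_{j+1}-x_j$. The boxes express all other generators in terms of the $x_j$. The six arcs that join the ends of the strands impose the remaining relations:
\begin{alignat*}{2}
x_j-k_{j-1}(1-t)d_{j-1}&=x_{j+1}-k_{j+1}(1-t)d_{j+1} &\qquad&(j\text{ even}),\\
x_j+k_{j-1}(1-t^{-1})d_{j-1}&=x_{j+1}+k_{j+1}(1-t^{-1})d_{j+1} &&(j\text{ odd}).
\end{alignat*}
Set $x_1=0$ and write $s=1-t$. Then $A(K(p,q))$ is generated by the $d_j$, subject to $\sum d_j=0$ and
\begin{align*}
d_2&=s(pd_3-d_1), & d_4&=-s(d_5+pd_3), & d_6&=s(d_1+d_5),\\
td_1&=-s(d_2+qd_6), & td_5&=s(qd_6-d_4), & td_3&=s(d_2+d_4).
\end{align*}
Summing each row shows that the middle column may be replaced by
\[ d_2+d_4+d_6=0,\qquad d_1+d_3+d_5=0. \]
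These make $\sum d_j=0$ redundant, and they eliminate $d_4$ and $d_5$. We are left with
\[ d_2=s(pd_3-d_1),\quad d_6=-sd_3,\quad td_1=-s(d_2+qd_6),\quad td_3=-sd_6. \]
Now eliminate $d_2$ and $d_6$. Since $s^2-t=\delta$, the result is
\[ \delta d_3=0,\qquad \delta d_1=(p-q)s^2d_3. \]
By the first relation $s^2d_3=td_3$, so we may take $u=d_1$ and $w=td_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:same} gives $H(K(p+1,-p-1))\cong H(K(p,-p))$ for every $p$, every $n$, and each of the three theories. So the homologies all agree.

Now let $p\geq1$, $K=K(p,-p)$ and $A=A(K)$. As an abelian group $\Lambda/(\delta)$ is $\Z^2$, so Proposition \ref{prop:alex} gives
\[ A/\delta A\cong\Lambda/(\delta)\oplus\Lambda/(\delta,2p)\cong\Z^2\oplus(\Z/2p)^2. \]
This group determines $p$, and so the knots are distinct.

A knot of bridge number at most $2$ has its group generated by two meridians, so its Alexander module is cyclic. If $A$ were cyclic, then $A/\delta A$ would be a quotient of $\Z^2$, which it is not. Hence $K$ has bridge number greater than $2$.

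It remains to prove primeness. Smoothing every crossing of our diagram gives three large circles, together with $2|k_j|-1$ small circles in box $j$. There are thus three more crossings than Seifert circles, and $K$ has genus at most $2$. Suppose that $K=K_1\#K_2$ with both summands nontrivial. Genus is additive \cite[Chapter 2]{Lick}, so each $K_i$ has genus $1$. Therefore $A(K_i)$ is presented by a $2\times2$ matrix $tV_i-V_i^T$, where $V_i$ is a Seifert matrix \cite[Chapter 6]{Lick}. Its determinant $\Delta_i$ has degree at most $2$ and annihilates $A(K_i)$.

Up to units $\Delta_1\Delta_2=\delta^2$, by Proposition \ref{prop:alex}. As $\delta$ is irreducible, each $\Delta_i$ is a unit multiple of $\delta$. So $\delta$ annihilates $A\cong A(K_1)\oplus A(K_2)$, and in particular $\delta u=0$. In terms of the presentation, this says that
\[ (\delta,0)=\alpha\,(0,\delta)+\beta\,(\delta,-2p) \]
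for some $\alpha,\beta\in\Lambda$. Then $\beta=1$ and $\alpha\delta=2p$, which is impossible because $\delta$ divides no nonzero integer. Hence $K$ is prime.
\end{proof}

\end{document}
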